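# Exact Square-Root Asymptotics for Service Elasticity in Large-Scale Distributed Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The TABS scheme of Mukherjee, Dhara, Borst and van Leeuwaarden combines join-the-idle-queue dispatching with automatic activation and deactivation of servers. With exponential service times, its waiting time and energy wastage are known to vanish as the number of servers $N$ grows. We determine how fast they vanish. For every subcritical load, finite or infinite buffers, and every non-singular service time distribution with finite variance, the stationary system converges on the diffusion scale to the unique stationary solution of a reflected convolution equation. The probability of waiting, the mean waiting time and the energy wastage are each asymptotic to a positive constant times $N^{-1/2}$, and all three constants are explicit multiples of one number. We also establish the delay–energy trade-off conjectured by the designers of the scheme, and find its form for long standby periods.

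## 1 Introduction

**Background and motivation.** A server farm saves energy by switching idle servers off, but pays in delay, because a server takes time to restart. Mukherjee, Dhara, Borst and van Leeuwaarden [12] introduced the Token-based Auto Balance Scaling (TABS) scheme, which manages this conflict without a central queue or knowledge of the load. Their main result is a fluid limit. For exponential service times and finite buffers, they deduce from it that the stationary waiting time and energy wastage tend to zero [12, Theorem 3.1 and Propositions 3.2–3.4].

That result gives no rate of convergence. Its limit is also the same for all standby and setup rates, so it does not show how the scheme should be tuned. The concluding section of [12] conjectures that a trade-off between delay and energy appears on the diffusion scale.

**Key contributions.** We strengthen the steady-state result of [12] in three ways.

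1. We refine the fluid fixed point to a steady-state diffusion limit, for general service times and finite or infinite buffers.
2. We obtain the exact asymptotics of the waiting time distribution, the mean waiting time and the energy wastage. The only moment assumption is finite variance, which is needed for the constant in the mean waiting time to be finite.
3. We prove the conjectured trade-off. With long standby periods and $h\sqrt{\lambda N}$ idle servers kept on, the scaled delay is $\exp(-(1+o(1))h^2/2)$.

To our knowledge, these results are new even for exponential service times. The main tool is a pathwise maximum principle for an exponentially discounted backlog.

**Discussion of related work.** The closest result is due to Mukherjee and Stolyar [13]. For exponential service and infinite buffers, they prove stability for large $N$ and convergence to the fluid fixed point, without a rate. Our Lemmas 4.3 and 4.4 follow their idea of controlling the input to a long queue through the number of active servers. For phase-type service, [12] gives a fluid limit and its fixed point. Anselmi [4] studies an asynchronous variant on the fluid scale.

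Without auto-scaling, Foss and Stolyar [8] treat join-the-idle-queue with general service times at loads below $1/2$. Diffusion limits for load balancing with exponential service in the Halfin–Whitt regime appear in [5, 6, 11, 15]. There the spare capacity is prescribed, whereas under TABS it is generated by feedback.

We borrow three further techniques. The convolution representation is in the spirit of Reed [14], and the decomposition of its error term follows Krichagina and Puhalskii [10]. Uniqueness is proved by asymptotic coupling [9], which Aghajani and Ramanan [2, 3] used for the GI/GI/$N$ queue.

**Organization of the paper.** Section 2 describes the model, Section 3 states the results, and Section 4 proves them. Section 5 lists what remains open. The error estimates and the uniqueness proof are in the appendices.

## 2 Details of model and algorithm

**Model description.** There are $N$ first-come-first-served servers, each holding at most $B\in\{2,3,\dots,\infty\}$ tasks. Tasks arrive as a Poisson process of rate $n=\lambda N$, with $\lambda\in(0,1)$ fixed. Their service requirements are independent copies of a variable $S>0$ with distribution $F$. We assume throughout that

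$$\mathbb ES=1,\qquad \mathbb ES^2<\infty,\qquad F\text{ has a nonzero absolutely continuous component.}$$

This covers all phase-type distributions with unit mean, as well as many heavy-tailed ones.

**Algorithm specification.** A server is busy, idle-on, off, or in setup. TABS operates as follows.

- An idle-on server switches off at rate $\mu>0$. A server in setup becomes idle-on at rate $\nu>0$.
- An arriving task goes to an idle-on server if there is one.
- Otherwise we call the arrival an *overflow*. It goes to a uniformly chosen busy server, and is lost if there is none or if the chosen buffer is full. Every overflow starts the setup of one off server, if any is available.

The state records the mode of each server and the remaining requirements of its tasks.

**Notation.** Let $Q,U,\Delta$ be the numbers of busy, idle-on and setup servers, and let $M=Q+U$. Let $Y$ be the number of waiting tasks, $V_i$ the workload of server $i$, and $V=\sum_iV_i$. The processes $A$, $L$ and $L_1$ count arrivals, overflows and setup initiations. The process $K$ counts service starts, and $\Sigma$ counts service starts of overflow tasks. We write $L(r,t]=L(t)-L(r)$.

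Put $\bar F=1-F$, $F_e(x)=\int_0^x\bar F$, $\bar F_e=1-F_e$ and $\sigma=\int_0^\infty\bar F_e=\mathbb ES^2/2$. For a kernel $k$ on $[0,\infty)$, write

$$k*dZ(t)=\int_{(-\infty,t]}k(t-r)\,dZ(r),\qquad k*z(t)=\int_0^\infty k(x)z(t-x)\,dx,$$

and write $F*z(t)=\int z(t-x)F(dx)$. Let $e_\mu(t)=e^{-\mu t}$, $e_\nu(t)=e^{-\nu t}$ and $p=\nu e_\mu*e_\nu\le1$. Unless otherwise indicated, constants $C,c>0$ depend only on $\lambda,\mu,\nu,F$, and may change from line to line.

## 3 Overview of results

**Diffusion model.** Let $\alpha$ be a two-sided standard Brownian motion. Let $\Gamma$ be an independent, continuous, stationary, centered Gaussian process with covariance $\int_0^\infty F(x)\bar F(x+|t|)\,dx$. Then $G=\bar F*d\alpha+\Gamma$ has covariance $\bar F_e(|t|)$. It is the Gaussian limit of the M/G/$\infty$ queue.

A *stationary solution* is a continuous nondecreasing process $l$, with $l(0)=0$, that has the following three properties.

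1. The triple $(d\alpha,\Gamma,dl)$ is stationary, and $\kappa:=\mathbb El(1)<\infty$.
2. For every $t$, the increments of $\alpha$ after $t$ are independent of $\Gamma$ and the increments of $(\alpha,l)$ before $t$, taken jointly.
3. The processes
$$y=\bar F_e*dl,\qquad \delta=e_\nu*dl,\qquad q=G-y+F*y,\qquad u=\mu e_\mu*q-q+p*dl \tag{3.1}$$
satisfy $u\ge0$ and $\int u\,dl=0$.

With $m=q+u$, these equations give

$$dm=(\nu\delta-\mu u)\,dt,\qquad \mathbb Em=\mathbb Eu=\kappa/\mu,\qquad \mathbb E\delta=\kappa/\nu,\qquad \mathbb Ey=\sigma\kappa. \tag{3.2}$$

**Theorem 3.1 (Steady-state diffusion limit).** *A stationary solution exists, and the law of $(\alpha,\Gamma,l)$ is unique. For all large $N$, the TABS system has a unique stationary distribution. As $N\to\infty$, the stationary processes satisfy*

$$n^{-1/2}(Q-n,\ U,\ \Delta,\ Y)\Rightarrow(q,\ u,\ \delta,\ y)$$

*in the topology of uniform convergence on compact intervals.*

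The equations can be read as follows. The process $l$ is the scaled overflow count. Each overflow triggers a setup, which gives $\delta$. It also waits for a residual service time with law $F_e$, which gives $y$. The number of busy servers differs from the infinite-server count $G$ because of these postponed services.

For exponential service, $(q,u,\delta,y)$ is a reflected diffusion driven by a Brownian motion $b$:

$$\begin{aligned}
dq&=(y-q)\,dt+\sqrt2\,db-dl, & d\delta&=dl-\nu\delta\,dt,\\
du&=(\nu\delta-\mu u+q-y)\,dt-\sqrt2\,db+dl,\qquad & dy&=dl-y\,dt.
\end{aligned}$$

**Performance metrics.** Let $W^N$ be the stationary waiting time of an admitted task. As in [12], the relative energy wastage is

$$Z^N=N^{-1}\big((Q+\Delta)P_{\rm full}+UP_{\rm idle}\big)-\lambda P_{\rm full},$$

where $P_{\rm full},P_{\rm idle}>0$ are the two power levels. The constant $\kappa=\kappa(\mu,\nu,F)$ depends on neither $\lambda$ nor $B$.

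**Theorem 3.2 (Exact asymptotics).** *We have $0<\kappa<\infty$. As $N\to\infty$, for every $x\ge0$,*

$$\sqrt{\lambda N}\,\mathbb P(W^N>x)\to\kappa\bar F_e(x),\qquad \sqrt{\lambda N}\,\mathbb EW^N\to\kappa\,\frac{\mathbb ES^2}{2},$$

$$\sqrt{N/\lambda}\;\mathbb EZ^N\to\kappa\Big(\frac{P_{\rm full}}{\nu}+\frac{P_{\rm idle}}{\mu}\Big).$$

**Delay versus energy.** Let $h=\kappa/\mu$ be the scaled mean number of idle-on servers. The scaled wastage is at least $hP_{\rm idle}$.

**Theorem 3.3 (Trade-off).** *Fix $F$.*

*(a) As $\kappa\to0$, uniformly over $\mu$ and $\nu$, we have $h\ge(1-o(1))\sqrt{2\log(1/\kappa)}$.*

*(b) For fixed $\nu$, we have $\kappa\sim\mu\sqrt{2\log(1/\mu)}$ as $\mu\downarrow0$.*

By (a), the scaled delay can be made small only by making the scaled wastage large, which confirms the conjecture in [12]. By (b), long standby periods attain the bound in (a), with $\kappa=\exp(-(1+o(1))h^2/2)$. To this order, the service distribution and the setup rate play no role.

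**Remark 3.4.** The absolutely continuous component is used only in Step 4 of Section 4.4 and in Appendix B. Elsewhere it suffices that $F$ is nonlattice. For every nonlattice $F$ with finite variance, the proofs therefore give the asymptotics of Theorem 3.2 with $\kappa$ replaced by a sequence $\kappa_N$ bounded away from $0$ and $\infty$.

## 4 Proofs

We treat two settings together. In the *transient* setting the system starts at time $0$ from an arbitrary state. The counting processes then ignore the initial tasks, all processes vanish at negative times, and

$$I(t)=\#\{i:V_i(0)>t\},\qquad \iota(t)=\frac N{1+t}+\sum_i\frac{\mathbf 1\{V_i(0)\le t\}}{1+t-V_i(0)}.$$

In the *stationary* setting, whose existence is proved in Proposition 4.5, time runs over $\mathbb R$ and $I=\iota=0$.

TABS never inspects service requirements. We may therefore reveal a requirement at arrival, at the start of service, or only at completion.

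### 4.1 A maximum principle

Define

$$w=e_\mu*(dA-dK)=e_\mu*(dL-d\Sigma),\qquad \Pi=p*dL_1.$$

Since $p(x+z)=e^{-\mu z}p(x)+e^{-\nu x}p(z)$, for $r\le t$ we have

$$w(t)\le e^{-\mu(t-r)}w(r)+L(r,t], \tag{4.1}$$

$$\Pi(t)\ge e^{-\mu(t-r)}\Pi(r)+p(t-r)\,(e_\nu*dL_1)(r). \tag{4.2}$$

**Lemma 4.1 (Representation).** *There are processes $\varepsilon_1,\dots,\varepsilon_4$ such that*

$$U=w-F*w+\Pi+\varepsilon_1,\qquad M=n+I-\mu\bar F*w+\Pi+\varepsilon_2,\qquad \Delta=e_\nu*dL_1+\varepsilon_3, \tag{4.3}$$

$$K(t-1,t]\le CN+\varepsilon_4(t),\qquad A(t-x,t]\le nx+\varepsilon_4(t)\quad(0\le x\le1). \tag{4.4}$$

*Moreover,*

$$\eta(t):=\sup_{r\le t}\frac{\sqrt N+\iota(r)+\sum_i|\varepsilon_i(r)|}{1+t-r}\le C\iota(t)+\zeta(t),\qquad\text{where }\mathbb E\zeta(t)^2\le CN.$$

The proof is in Appendix A. We will use the consequences

$$\eta(t-x)\le(1+x)\eta(t),\qquad I(t-x)\le I(t)+(1+x)\eta(t),$$

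$$\int_0^T\mathbb E\eta\le C\big(T\sqrt N+N\log(1+T)\big).$$

**Proposition 4.2 (Maximum principle).** *Almost surely, for all $t$,*

$$w(t)\le I(t)/\mu+C\eta(t)\qquad\text{and}\qquad M(t)\ge n-C\eta(t).$$

*Proof.* The first bound gives $w(t-x)\le I(t)/\mu+C(1+x)\eta(t)$. The second then follows from (4.3), since $\int x\bar F(x)\,dx<\infty$.

For the first bound, fix $t$ and put $v=w-I(t)/\mu$ on $\mathbb R$. Then $v$ also satisfies (4.1).

**Claim.** *There is a constant $C_1$ with the following property. Let $s\le t$ be an overflow epoch and let $\chi\ge2(1+t-s)\eta(t)$. If $v(s-x)\le v(s)+\chi x$ for all $x\ge0$, then $v(s)\le C_1\chi$.*

Assume the claim and put $\theta=2C_1\eta(t)$. We may suppose that $v(t)>\theta/\mu$. If $r\le t$ and $v(r)>\theta/\mu$, then by (4.1) the last overflow epoch $r'\le r$ exists and satisfies

$$v(r')\ge e^{\mu(r-r')}v(r)\ge v(r)+\theta(r-r').$$

Let $s$ maximize $v(r)+\theta r$ over overflow epochs $r\le t$. A maximizer exists because $v(r)\le e_\mu*dA(r)=o(|r|)$ as $r\to-\infty$. The last display gives $v(t)\le v(s)-\theta(t-s)$, and also $v(s-x)\le v(s)+\theta x$ for all $x\ge0$. The claim with $\chi=\theta+2(1+t-s)\eta(t)$ now yields $v(t)\le C_1\theta+2C_1\eta(t)$, as required.

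*Proof of the claim.* At time $s-x$, with errors at most $(1+x)\chi$, we have

$$U=v-F*v+\Pi,\qquad M=n-\mu\bar F*v+\Pi,\qquad \Delta=e_\nu*dL_1.$$

By (4.4), also $|v(s-x)|\le C(N+(1+x)\chi)$. Suppose that the claim fails, and take a sequence of instances with $H/\chi\to\infty$, where $H=v(s)$. Along this sequence $\chi=o(N)$.

Call $x_0\ge0$ *high* if, for every $\tau>0$, all sufficiently late instances have an overflow epoch $s-x$ with $|x-x_0|<\tau$ and $v(s-x)\ge H-O(\chi)$. The implied constant may depend on $x_0$ and $\tau$. The point $0$ is high. At such an epoch $U=0$, so

$$\Pi(s-x)+\int\big[H+\chi(x+z)-v(s-x-z)\big]F(dz)=O(\chi). \tag{4.5}$$

The integrand is nonnegative. In particular, $\Pi(s)=O(\chi)$.

Let $z_0$ belong to the support of $F$. By (4.5), some $z$ within $\tau$ of $z_0$ satisfies $v(s-x-z)\ge H-O(\chi)$. Let $s-x'$ be the last overflow epoch not later than $s-x-z$. By (4.1),

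$$H+\chi x'\ge v(s-x')\ge\big(1+\mu(x'-x-z)\big)(H-O(\chi)).$$

Hence $x'-x-z\to0$, and $x_0+z_0$ is high. Thus all finite sums of support points are high.

For nonlattice $F$, these sums meet every sufficiently remote interval of any prescribed length [7, Section V.4a]. Given $\tau<1/2$, there is therefore an $x_1$ with the following property. For each fixed $T$, eventually every interval of length $\tau$ in $[s-T,s-x_1]$ contains an overflow epoch at which $v\ge H-O(\chi)$. By (4.1) and (4.4), it follows that $v\ge-C\tau N-O(\chi)$ throughout $[s-T,s-x_1-1]$.

Consider the window $\mathcal J=[s-x_1-4,\,s-x_1-1]$. On $\mathcal J$ we have $\Pi+\Delta=O(\chi)$ by (4.2), and so

$$M+\Delta\le n+C\tau N+CN\bar F_e(T-x_1-4)+O(\chi).$$

Choose $\tau$ small and then $T$ large. The right side is then eventually less than $N$, so every overflow in $\mathcal J$ starts a setup. Since $\Pi(s)=O(\chi)$, there are only $O(\chi)$ such overflows.

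But $\mathcal J$ contains two epochs, at least one time unit apart, at which $v=H+O(\chi)$. Then (4.1) gives $(1-e^{-\mu})H=O(\chi)$, a contradiction. ∎

### 4.2 Stability

Let $a=n\mathbf 1\{U=0,M>0\}/M$ be the rate at which overflows are directed to each busy server.

**Lemma 4.3.** *For every initial state and every $t\ge2$, we have $\mathbb P(M(t)<cN)\le Ce^{-cN}$. The same bound holds for all $t\ge0$ if one task is added at time $0$ to a stationary system.*

*Proof.* By the Markov property it suffices to take $t=2$. Call a server *woken* at the first time in $[0,1]$ at which it is not off. To each successive woken server attach fresh Poisson clocks of rates $\mu$ and $\nu$, which drive its switch-offs and setup completions.

Let $k=\lfloor c_1N\rfloor$. Except with exponentially small probability, the first $k$ of the $\mu$-clocks ring at most $2\mu k$ times in their first time unit, and at least $n\bar F(1)/2$ tasks of size greater than $1$ arrive in $(0,1]$.

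Suppose that fewer than $k$ servers are woken. Then every overflow in $(0,1]$ starts a setup, so there are at most $k+2\mu k$ overflows. Also, at most $k$ of the long tasks start service on arrival. This is impossible for small $c_1$, since $\bar F(1)>0$.

A woken server is on at time $2$ if its $\nu$-clock rings within one time unit and its $\mu$-clock is silent for two. Chernoff's bound proves the first statement. For the second, use the bound just before time $0$, and note that an on server stays on while its $\mu$-clock is silent. ∎

We will combine this lemma with the inequality

$$a\le C\mathbf 1\{U=0\}+n\mathbf 1\{M<cN\}. \tag{4.6}$$

**Lemma 4.4.** *There are $T_0,c_0>0$ such that $T_0^{-1}\int_2^{T_0+2}\mathbb Ea(t)\,dt\le1-c_0$ for all large $N$ and all initial states.*

*Proof.* Write $\langle\cdot\rangle$ for the expected average over $[2,T+2]$, and let $\lambda'=(1+\lambda)/2$. Let $z_0,z_1,z_2$ be the averages of the indicators of $\{U>0\}$, $\{U=0,M\le\lambda'N\}$ and $\{U=0,M>\lambda'N\}$.

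On any interval, the numbers of setup initiations, setup completions and switch-offs differ pairwise by at most $N$. Hence both $\nu\langle\Delta\rangle$ and $n\langle\mathbf 1\{U=0,M+\Delta<N\}\rangle$ are at most $\mu Nz_0+N/T$. If $M\le\lambda'N$, then either $M+\Delta<N$ or $\Delta\ge(1-\lambda')N$. Thus $z_1\le Cz_0+C/T$, and so $z_0+z_2\ge c$ for large $T$.

On $\{M\ge cN\}$, Proposition 4.2 gives $n/M\le1+C\eta/N$. Together with Lemma 4.3, this yields

$$\langle a\rangle\le1-z_0-(1-\lambda/\lambda')z_2+C\big(N^{-1/2}+T^{-1}\log(T+3)\big).$$

Take $T$ and $N$ large. ∎

**Proposition 4.5.** *For large $N$ there is a unique stationary distribution, and under it $\mathbb EV<\infty$.*

*Proof.* Start with all servers off and empty. The drift of $\sum_iV_i^2$ is at most $-2V+2\sigma n+2aV$. Since $a\le n$, we have $\mathbb E[a(r)V(r)]\le\mathbb E[a(r)V(r-x)]+n^2x$. Average this over $x\in[2,T_0+2]$, integrate over $r$, and apply Lemma 4.4 at time $r-x$. This gives

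$$\int_0^t\mathbb EV\le\sigma nt+\int_0^t\mathbb E[aV]\le(1-c_0)\int_0^t\mathbb EV+CN^2t.$$

So the time averages of $\mathbb EV$ are bounded.

From any state with $V\le x$, the system is empty and all off after time $x+2$ with a probability bounded away from zero. This regeneration state is therefore accessible from every state and has positive long-run occupation. The mean regeneration cycle is thus finite, which gives existence and uniqueness. Fatou's lemma gives $\mathbb EV<\infty$. ∎

### 4.3 The overflow rate

Define

$$\Theta(t)=\eta(t)+I(t)+\int_0^\infty\bar F((x-3)^+)\,|w(t-x)|\,dx,\qquad \Phi(T)=T\sqrt N+N\log(2+T)+V(0).$$

In the transient setting, $\int_0^Tw=e_\mu*(A-K)(T)\ge0$ and $\int_0^\infty I=V(0)$. Proposition 4.2 therefore gives

$$\int_0^T\mathbb E\Theta\le C\Phi(T). \tag{4.7}$$

In the stationary setting, $\mu\mathbb Ew$ equals the loss rate, which is nonnegative. Hence $\mathbb E|w|+\mathbb E\Theta\le C\sqrt N$.

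Let $\Sigma^*_\tau(t)$ be the largest increment of $\Sigma$ over a subinterval of $[t-3,t]$ of length $2\tau$.

**Lemma 4.6.** *For $t\ge3$ and $0<\tau<1/2$, with $C$ independent of $\tau$,*

$$L(t-2,t-1]\le C\Theta(t)/\tau+\min\{2\tau n,\ \Sigma^*_\tau(t)\}.$$

*Proof.* Write $\Theta=\Theta(t)$. Choose $t'\in[t-1,t]$ with $|w(t')|\le\Theta$. Let $r$ be the last overflow epoch in $(t-2,t']$; if there is none, we are done. By (4.1), $w(r)\ge-C\Theta$, and by Proposition 4.2, $F*w(r)\le C\Theta$. Since $U(r)=0$, (4.3) gives $\Pi(r)\le C\Theta$.

By (4.2) and (4.3), on $[t-2,r]$ we have $\Pi\le C\Theta$ and $M\le n+C\Theta$. To bound $\Delta$ there, apply (4.2) to setups older than $(1-\lambda)/2$ and (4.4) to the more recent ones. This gives $\Delta\le(1-\lambda)n/2+C\Theta$.

Thus either $\Theta\ge cN$, in which case the lemma follows from (4.4), or $M+\Delta<N$ on $[t-2,r]$. In the latter case all overflows in this interval start setups. Since $p\ge c\tau$ on $[\tau,2]$, at most $C\Theta/\tau$ of them occur before $r-\tau$.

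Choose $r'\in[r-2\tau,r-\tau]$ with $|w(r')|\le\Theta/\tau$. Then

$$L(r',r]-\Sigma(r',r]=w(r)-w(r')+\mu\int_{r'}^rw\le C\Theta/\tau.$$

Also $L(r',r]\le2\tau n+C\Theta$ by (4.4). ∎

Let $\rho_r(x)$ be the fraction of busy servers at time $r$ that have buffer space and workload at most $x$, with $\rho_r=0$ if $Q(r)=0$. This is the conditional probability that an overflow at time $r$ is admitted and waits at most $x$. Put $\varrho(r)=\sup_x|\rho_r(x)-F_e(x)|$.

**Lemma 4.7.** *For every $\varepsilon>0$ there are $k,c_\varepsilon,C_\varepsilon$ such that, for $t\ge k+3$,*

$$\mathbb P\Big(\sup_{[t-1,t]}\varrho>\varepsilon\Big)\le\frac{C_\varepsilon}N+\sum_{i=0}^k\mathbb P\big(\Theta(t+1-i)\ge c_\varepsilon N\big).$$

*Proof.* Fix a small $\varepsilon'>0$ and feed an infinite-server system with the same tasks. Let $J_r(x)$ count the tasks that arrive in $(r-k,r]$ and leave that system in $(r,r+x]$. This count is Poisson, with mean within $n\bar F_e(k)$ of $nF_e(x)$. Take $k$ large. By monotonicity on a finite grid and Chebyshev's inequality, with probability at least $1-C_\varepsilon/N$,

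$$|J_r(x)-nF_e(x)|\le\varepsilon'N\qquad\text{for all }r\in[t-1,t],\ x\in[0,\infty].$$

Suppose also that $\Theta(t+1-i)<c_\varepsilon N$ for $0\le i\le k$. Taking $\tau$ and then $c_\varepsilon$ small in Lemma 4.6 gives $L(t-k-1,t]\le\varepsilon'N$. Since $p$ decays exponentially, (4.3) and (4.4) then give $Q(r)\le M(r)\le n+C\varepsilon'N$ for $r\in[t-1,t]$, provided $k$ was chosen large enough.

All but at most $2L(r-k,r]$ of the tasks counted by $J_r(\infty)$ started service on arrival and are still alone at their servers. These servers have buffer space, because $B\ge2$. Hence

$$Q(r)\rho_r(x)\ge nF_e(x)-C\varepsilon'N,\qquad Q(r)(1-\rho_r(x))\ge n\bar F_e(x)-C\varepsilon'N.$$

It follows that $\varrho(r)\le C\varepsilon'$. ∎

Fix $j$ and $\varepsilon$. Call an overflow *regular* if $\varrho\le\varepsilon$ just before it and it is admitted with a waiting time of at most $j$. Irregular overflows occur at an expected rate of at most

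$$(\bar F_e(j)+\varepsilon)\,n\mathbb P(U=0)+n\mathbb P(\varrho>\varepsilon). \tag{4.8}$$

Put $\Lambda_t=\mathbb EL(t-j-3,t]$. Consider a fixed subinterval of $[t-3,t]$ of length at most $4\tau$. Since $F_e$ is $1$-Lipschitz, the number of regular tasks starting service in it is at most $(4\tau+2\varepsilon)L(t-j-3,t]$ plus a martingale sum of variance at most $\Lambda_t$. Every interval in the definition of $\Sigma_\tau^*$ lies in one of at most $3/\tau$ such subintervals. Therefore

$$\mathbb E\Sigma_\tau^*(t)\le(4\tau+2\varepsilon)\Lambda_t+\frac3\tau\sqrt{\Lambda_t}+\mathbb E\,\#\{\text{irregular starts in }[t-3,t]\}. \tag{4.9}$$

**Proposition 4.8.** *From every initial state, $\mathbb EL(0,T]\le C\Phi(T)$. In steady state, $\ell:=\mathbb EL(0,1]\le C\sqrt N$.*

*Proof.* Let $\Lambda=\mathbb EL(0,T]$. Integrate Lemma 4.6 over $t\in[3,T]$, and use (4.7)–(4.9), Lemma 4.7, Markov's inequality and $\Lambda_t\le(j+3)n$. We obtain

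$$\Lambda-4n\le\big[(4\tau+2\varepsilon)(j+3)+3\bar F_e(j)+3\varepsilon\big]\Lambda+C_{j,\varepsilon,\tau}\Phi(T).$$

Choose $j$, and then $\varepsilon$ and $\tau$, so that the bracket is at most $1/2$. For the stationary bound, divide by $T$ and let $T\to\infty$, using $\mathbb EV<\infty$. ∎

### 4.4 Convergence of the stationary processes

From now on the system is stationary. Flow balance and (4.3) give

$$\mu\mathbb EU=\nu\mathbb E\Delta=\mathbb EL_1(0,1]\le\ell,\qquad \mathbb E|M-n|\le C\sqrt N. \tag{4.10}$$

**Step 1: Subsequential limits.** Let $X$ be the number of tasks in the infinite-server system with the same input. Its arrivals and its departures are both Poisson processes of rate $n$. Donsker's theorem and the central limit theorem for Poisson measures therefore give

$$n^{-1/2}\big(A(t)-nt,\ X(t)-n\big)\Rightarrow(\alpha,G),\qquad A(0)=0,$$

uniformly on compact intervals. The process $\Gamma=G-\bar F*d\alpha$ has the covariance stated in Section 3 and is uncorrelated with $\alpha$.

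The random measures $dL/\sqrt n$ and $d\Sigma/\sqrt n$ have bounded intensities. Pass to a subsequence along which they converge vaguely, jointly with the above, to stationary measures $dl$ and $d\varsigma$. Let $\kappa<\infty$ be the intensity of $dl$. The convolutions used below converge at each fixed time, because their kernels are continuous almost everywhere and are dominated by bounded, decreasing, integrable functions.

To check property 2 of a stationary solution, split the prelimit version of $\Gamma$ according to whether tasks arrive before or after $t$. The later part and the later arrivals are jointly independent of the past, and they converge to uncorrelated Gaussian processes. Property 2 follows.

**Step 2: Uniform integrability.** By Lemma 4.7, $\varrho\to0$ in probability, uniformly on compact intervals. The number of overflows that wait at most $j$ and start service in a given bounded interval differs from its compensator by a martingale sum of variance $O(\ell)=o(n)$. Letting $j\to\infty$, we get

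$$d\varsigma\ge(\bar F*dl)\,dt. \tag{4.11}$$

So the limit $w_\infty=e_\mu*(dl-d\varsigma)(0)$ of $w(0)/\sqrt n$ satisfies $\mathbb Ew_\infty\le0$.

On the other hand, $\mathbb Ew(0)\ge0$, and $w(0)^+/\sqrt n$ is bounded in $L^2$ by Proposition 4.2. Fatou's lemma gives

$$\mathbb Ew_\infty^-\le\liminf\frac{\mathbb Ew(0)^-}{\sqrt n}\le\limsup\frac{\mathbb Ew(0)^-}{\sqrt n}\le\mathbb Ew_\infty^+\le\mathbb Ew_\infty^-.$$

Equality holds throughout. Consequently (4.11) is an equality, the loss rate $\mu\mathbb Ew$ is $o(\sqrt N)$, and $w(0)/\sqrt n$ is uniformly integrable. Hence so is $\Theta(0)/\sqrt n$, and Lemma 4.7 improves to

$$n\mathbb P(\varrho>\varepsilon)=o(\sqrt N). \tag{4.12}$$

By (4.8), (4.9) and (4.12), $\limsup\mathbb E\Sigma_\tau^*/\sqrt n$ can be made arbitrarily small by choosing $j$, $\varepsilon$ and $\tau$. Lemma 4.6 now shows that $L(0,1]/\sqrt n$ is uniformly integrable.

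On compact intervals, $\sup(M+\Delta)\le n+O_{\mathbb P}(\sqrt N)$, so $dL_1=dL$ with probability tending to one. Thus

$$\ell/\sqrt n\to\kappa,\qquad \mathbb EL_1(0,1]/\sqrt n\to\kappa. \tag{4.13}$$

**Step 3: The equations.** Let $X^L$ and $Q^L$ count the overflow tasks in service in the infinite-server system and in the real system, respectively. Then $Q=X-X^L+Q^L$. At each fixed time,

$$X^L=\bar F*dL,\qquad Q^L=\bar F*d\Sigma,\qquad \Delta=e_\nu*dL_1,\qquad M=\mu e_\mu*Q+\Pi,$$

up to martingale sums of second moment $O(\ell)$. For the last two identities, see (A.1).

Since $y-F*y=\bar F*dl-\bar F*\bar F*dl$, the finite-dimensional distributions of $n^{-1/2}(Q-n,U,\Delta)$ converge to those of $(q,u,\delta)$ in (3.1). In particular, $u(t)\ge0$ almost surely for each $t$.

**Step 4: Continuity and reflection.** On compact intervals, $\Delta$ and $U\le M-X+X^L$ are $O_{\mathbb P}(\sqrt N)$. Setup completions and switch-offs occur at rates $\nu\Delta$ and $\mu U$. Hence $(M-n)/\sqrt n$ is tight, with continuous limits.

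Let $L^\dagger$ count the departures of overflow tasks from the infinite-server system. By Step 3, $dL^\dagger/\sqrt n$ converges to the convolution of the measures $F$ and $dl$. At overflow epochs $r'<r$ we have $Q=M$, and so

$$L(r',r]\le|X(r)-X(r')|+|M(r)-M(r')|+L^\dagger(r',r]+\Sigma(r',r].$$

Since $\varsigma$ is continuous, every atom of $dl$ is at most the atom of that convolution at the same point. Let $\kappa_a$ be the intensity of the atomic part of $dl$, and let $F_a<1$ be the total mass of the atoms of $F$. Then $\kappa_a\le F_a\kappa_a$, so $l$ is continuous.

The processes $X^L$, $Q^L$ and $\Delta$ are differences of monotone processes whose scaled limits are now continuous. The convergence in Step 3 is therefore uniform on compact intervals. The relation $\int U\,dL=0$ passes to the limit, so $l$ is a stationary solution. By Appendix B, its law does not depend on the subsequence.

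### 4.5 The mean waiting time

Let $D$ be the remaining work of admitted overflow tasks. Split the infinite-server workload as $V^\le+V^>$, according to whether a task has size at most $N^{3/4}$ or more. Then $V\le V^\le+V^>+D$.

A task of size $S$ that waits for time $x$ contributes $Sx+S^2/2$ to the time integral of $D$. Together with Little's law, this gives

$$\mathbb EY\le\mathbb E[aV],\qquad \mathbb ED\le\mathbb EY+\sigma\ell. \tag{4.14}$$

We bound the three contributions to $\mathbb E[aV]$.

**Small tasks.** Proposition 4.2 gives $\mathbb P(M<n/(1+\varepsilon))\le C_\varepsilon/N$. With Lemma 4.3, this yields $n\mathbb Ea\le(1+\varepsilon)\ell+O(1)$.

The variable $V^\le$ is compound Poisson, with mean at most $\sigma n$, jumps at most $N^{3/4}$ and variance $O(N^{7/4})$. Bernstein's inequality gives $n\mathbb E(V^\le-(1+\varepsilon)\sigma n)^+\to0$. Hence

$$\mathbb E[aV^\le]\le\sigma\kappa\sqrt n+o(\sqrt N). \tag{4.15}$$

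**Large tasks.** Let $\mathbb E_s$ refer to a stationary system to which a task of size $s$ is added at time $0$. For $s>N^{3/4}$, (4.6), Lemma 4.3 and Proposition 4.8 give

$$\mathbb E_s\int_0^sa\le C\big(s/\sqrt N+\mathbb EV/N\big).$$

By the Mecke formula for Poisson processes and $\mathbb EV\le\sigma n+\mathbb ED$,

$$\begin{aligned}
\mathbb E[aV^>]&=n\int_{s>N^{3/4}}\mathbb E_s\!\int_0^s(s-t)a(t)\,dt\,F(ds)\\
&\le C\sqrt N\,\mathbb E[S^2;S>N^{3/4}]+CN^{-3/4}\mathbb EV=o(\sqrt N)+o(1)\mathbb ED.
\end{aligned} \tag{4.16}$$

**Overflow tasks.** Let $\bar a$ be the average of $a$ over $[2,T_0+2]$, and let $\Xi$ be the total size of the overflows in $(0,T_0+2]$. The variable $\Xi$ differs from $L(0,T_0+2]$ by a martingale sum of variance $O(\ell)$. So $\Xi/\sqrt n$ is uniformly integrable.

Put $D^*=(D(0)-N^{3/4})^+$. By stationarity,

$$\begin{aligned}
\mathbb E[aD]&\le\mathbb E[\bar a(D(0)+\Xi)]\le2N^{3/4}\mathbb Ea+\mathbb E[\bar aD^*]+\mathbb E[\bar a\,\Xi;\Xi>N^{3/4}]\\
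&\le(1-c_0)\mathbb ED^*+o(\sqrt N).
\end{aligned} \tag{4.17}$$

Here we used Lemma 4.4 for the middle term. For the last term we used (4.6), Lemma 4.3 and the Cauchy–Schwarz inequality.

Since $\mathbb ED<\infty$, (4.14)–(4.17) first give $\mathbb ED=O(\sqrt N)$, and then

$$\mathbb ED\le2\sigma\kappa\sqrt n+(1-c_0)\mathbb ED^*+o(\sqrt N). \tag{4.18}$$

**Matching lower bounds.** Restrict attention to overflows in a bounded window. Their conditional waiting time laws converge uniformly to $F_e$, and the associated martingale sums have variance $O(\ell)$. Letting the window grow, we get

$$Y(0)\ge\bar F_e*dL(0)-o_{\mathbb P}(\sqrt N),\qquad D(0)\ge k_D*dL(0)-o_{\mathbb P}(\sqrt N). \tag{4.19}$$

Here $k_D(x)=\mathbb E\min\{S,(S_e+S-x)^+\}$, with $S_e\sim F_e$ independent of $S$, so that $\int k_D=2\sigma$.

Fatou's lemma gives $\mathbb E\min\{D,N^{3/4}\}\ge(2\sigma\kappa-o(1))\sqrt n$. Subtracting this from (4.18) shows that $\mathbb ED^*=o(\sqrt N)$. Hence $\mathbb EY\le\sigma\kappa\sqrt n+o(\sqrt N)$. Together with (4.19) and uniform integrability, this gives

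$$n^{-1/2}\,\mathbb E|Y(0)-\bar F_e*dL(0)|\to0. \tag{4.20}$$

*Proof of Theorems 3.1 and 3.2.* The increments of $Y$ are those of $L-\Sigma$, less the losses. Thus (4.20) gives $Y/\sqrt n\Rightarrow y$, jointly with the other components. This completes the proof of Theorem 3.1.

The limit for $\mathbb P(W^N>x)$ follows from (4.12) and (4.13). The limit for $\mathbb EW^N$ follows from (4.20) and Little's law. The limit for $\mathbb EZ^N$ follows from (4.10) and (4.13), since $n-\mathbb EQ$ is the loss rate, which is $o(\sqrt N)$. Positivity of $\kappa$ is proved next. ∎

### 4.6 Proof of the trade-off

The process $G$ is continuous and has unit variance, and its covariance tends to zero. We use the Sudakov–Fernique inequality on a sparse grid, Borell's inequality [1] and a union bound. As $T\to\infty$, they give

$$\frac{\max_{1\le i\le T}G(i)}{\sqrt{2\log T}}\to1\ \text{ in }L^1,\qquad \mathbb E\Big(\sup_{[0,T]}G-\sqrt{2\log T}\Big)^+=O(1). \tag{4.21}$$

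*Part (a).* Since $G\le m+y$, (3.2) gives, for integers $T$,

$$\max_{1\le i\le T}G(i)\le m(0)+\nu\int_0^T\delta+\sum_{i=1}^Ty(i). \tag{4.22}$$

The right side has mean $h+(1+\sigma)\kappa T$. If $\kappa=0$, then $h=0$, contradicting (4.21). So $\kappa>0$, and the choice $T=\lceil1/\kappa\rceil$ proves (a).

*Part (b).* Let $\mu\downarrow0$, and put $\beta=\sqrt{2\log(1/\mu)}$ and $\pi=p*dl$. Then $\mathbb E\pi=h$ and $\mathbb E|m-\pi|\le\mathbb E|q|\le1+2\sigma\kappa$. Taking $T=\lfloor1/(\mu\beta)\rfloor$ in (4.22), we get

$$\mathbb E(\beta-\pi(0))^+=o(\beta+h). \tag{4.23}$$

Hence $\liminf h/\beta\ge1$.

For the upper bound, fix $\tau\in(0,1)$ and let $T=\tau/\mu$. Write

$$u=\mu e_\mu*G-G+\pi+k_1*dl,\qquad k_1=k_0-\mu e_\mu*k_0,\qquad k_0=\bar F-\bar F*\bar F.$$

We have $k_1\ge-k_2$, where $k_2(x)=3\bar F(x/2)+\mu e^{-\mu x/2}$ is decreasing with integral $8$. Put

$$g=\sup_{[0,T]}(G-\mu e_\mu*G)+k_2*dl(0),\qquad \xi=e^{-\tau}\pi(0),\qquad \gamma=(g-\xi)^+.$$

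The derivative of $\mu e_\mu*G$ has absolute mean at most $2\mu$. So (4.21) gives $\mathbb E(g-\beta)^+\le C+8\kappa$.

Let $dl^+$ be the restriction of $dl$ to positive times, and let $v=(\bar F_e-\mu e_\mu*\bar F_e)*dl^+$. Then $dv\le dl^+-\mu v\,dt$. At support points of $dl^+$ in $[0,T]$ we have $u=0$, and therefore

$$v-F*v+p*dl^+\le\gamma. \tag{4.24}$$

On $[0,T]$ we have $p(x)\ge e^{-1}(1-e^{-\nu x})$. The constants below are independent of $\tau$ and of small $\mu$.

A positive maximum of $v$ on $[0,T]$ is attained at a support point $s$. There (4.24) gives $p*dl^+(s)\le\gamma$. Thus $dl^+$ has mass at most $C\gamma$ before $s-1$, and $v\le C\gamma$ before $s-1$. Using (4.24) again, $\bar F(1)(v(s)-C\gamma)\le\gamma$. So $v\le C\gamma$ on $[0,T]$.

At the last support point in $[0,T]$, (4.24) now gives $v+p*dl^+\le C\gamma$. The kernel on the left is at least $\bar F_e-\mu\sigma+p\ge c$. Hence $l(T)\le C\gamma$, and

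$$\pi(T)\le\xi+\delta(0)+C(g-\xi)^+.$$

Let $E=(g-\beta)^++(\beta-\pi(0))^++\delta(0)$. By (4.23), $\mathbb EE=o(\beta+h)$. If $\xi\ge\beta$, then $\pi(T)\le\xi+CE$. Otherwise $\beta-\xi\le\tau\beta+E$, and so $\pi(T)\le(1+C\tau)\beta+CE$. With $\beta'=(1+C\tau)\beta$, both cases give

$$(\pi(T)-\beta')^+\le e^{-\tau}(\pi(0)-\beta')^++CE.$$

By stationarity, $h\le\beta'+o(\beta+h)$. Letting $\tau\downarrow0$ proves $h\sim\beta$, which is (b). ∎

## 5 Conclusions

The waiting time and the energy wastage of TABS are both of exact order $N^{-1/2}$. Their leading constants are determined by the stationary overflow rate $\kappa$ of a single limiting equation. Long standby periods reduce the scaled delay at a Gaussian rate in the scaled idle capacity.

Some cases remain open. For singular nonlattice service distributions we obtain the exact order, but not a single limiting constant. Lattice distributions, including deterministic service, are not covered, and neither are time-varying arrival rates. We also have no closed form for $\kappa$.

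## A The convolution representation

*Proof of Lemma 4.1.* Let $t_i$ and $S_i$ be the successive start times and sizes of the tasks counted by $K$. Put

$$R(t)=Q(t)-I(t)-\bar F*dK(t)=\sum_{t_i\le t}\big(\mathbf 1\{S_i>t-t_i\}-\bar F(t-t_i)\big).$$

Since $dA-dK=dw+\mu w\,dt$, we have

$$Q=n+I-w+F*w-\mu\bar F*w+\varepsilon_0,\qquad \varepsilon_0=R+\bar F*dA-n.$$

Let $\mathcal M_1$ and $\mathcal M_2$ be the compensated counts of setup completions and switch-offs. Solving the linear balance equations for $\Delta$ and $M$ gives

$$\begin{aligned}
\Delta&=e_\nu*dL_1+\Delta(0)e_\nu-e_\nu*d\mathcal M_1,\\
M&=\mu e_\mu*Q+\Pi+M(0)e_\mu+\Delta(0)p+(e_\mu-p)*d\mathcal M_1-e_\mu*d\mathcal M_2.
\end{aligned} \tag{A.1}$$

The initial terms are omitted in the stationary setting. Now substitute for $Q$, and use

$$e_\mu*(w-F*w+\mu\bar F*w)=\bar F*w.$$

This gives (4.3), with $\varepsilon_1=\varepsilon_2-\varepsilon_0$. For (4.4), note that $\bar F(1)K(t-1,t]\le N+|R(t)|$, and take

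$$\varepsilon_4(t)=\frac{|R(t)|}{\bar F(1)}+\sup_{0\le x\le1}\big(A(t-x,t]-nx\big).$$

The deterministic error terms occur only in the transient setting. They are $\mu e_\mu*I-I$, $n\bar F_e$, $\mu e_\mu*(n\bar F_e)$ and exponentially decaying terms of size $O(N)$. Each is $O(\iota(t))$, because $\bar F_e(t)\le C/(1+t)$ and $I(t-x)-I(t)\le(1+x)\iota(t)$ for $x\le t$. Moreover, $\iota(r)\le(1+t-r)\iota(t)$ for $r\le t$.

Since $\sum_kk^{-2}<\infty$, it remains to show that every random error term $\mathcal E$ satisfies $\mathbb E\sup_{[r,r+1]}\mathcal E^2\le CN$. This property is preserved under convolution with $\mu e_\mu$. For the terms built from $\mathcal M_1$, $\mathcal M_2$ and $A(t)-nt$, it follows from integration by parts and Doob's inequality.

For $R$, first reveal sizes at service starts. Its summands are then orthogonal, so $\mathbb ER(r)^2\le\mathbb E\bar F*dK(r)\le N$. In particular, $\mathbb EK(r,r+1]\le CN$.

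Next let $H_i(x)=\mathbf 1\{S_i\le x\}-\int_{(0,x]}\mathbf 1\{S_i\ge z\}F(dz)/\bar F(z-)$, with $H_i(x)=0$ for $x\le0$. For $t\in[r,r+1]$,

$$R(r)-R(t)=\sum_i\big(H_i(t-t_i)-H_i(r-t_i)\big)+\int\sum_{r-z<t_i\le t-z}\Big(\frac{\mathbf 1\{S_i\ge z\}}{\bar F(z-)}-1\Big)F(dz).$$

When sizes are revealed only at completion, the first sum is a sum of orthogonal martingales. Its second moment is at most the expected number of completions in $(r,r+1]$, which is $O(N)$.

When sizes are revealed at service starts, the second inner sum is a martingale in $t$ for each $z$. Its second moment is at most $CN/\bar F(z-)$. Doob's and Minkowski's inequalities finish the proof, since $\int\bar F(z-)^{-1/2}F(dz)\le2$. ∎

## B Uniqueness of the stationary solution

**Step 1: Forward equations.** Call $\mathcal P=(\Gamma,\alpha|_{(-\infty,0]},l|_{(-\infty,0]})$ the *past* of a solution. We have $u=\mu e_\mu*G-G+k*dl$, where $k=k_1+p$ is right-continuous, has bounded variation, and satisfies $k(0)=1$. For $t\ge0$, integration by parts gives

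$$u(t)=\varphi(t)+l(t)+\int_{(0,t]}l(t-x)\,dk(x),$$

where $\varphi$ is continuous and is determined by $\mathcal P$ and $\alpha$. The one-dimensional Skorokhod map is Lipschitz in the supremum norm, and $|dk|((0,\varepsilon])\to0$ as $\varepsilon\to0$. Picard iteration on short intervals therefore shows that the future of $l$ is a unique measurable, nonanticipative function $\Psi(\mathcal P,\alpha)$.

Take two stationary solutions, and realize their pasts $\mathcal P,\mathcal P'$ with the same $\Gamma$ and the same past of $\alpha$. Extend $\alpha$ by an independent Brownian motion, and let $l=\Psi(\mathcal P,\alpha)$. We will construct a continuation of the second solution that approaches the first. A tilde denotes the primed quantity minus the unprimed one.

**Step 2: The coupling.** Choose $f_1\in C_c^1(0,\infty)$ close in $L^1$ to the density of the absolutely continuous component of $F$. Then the signed measure $F_0=F-f_1\,dx$ has total variation $\vartheta<1$. For negative times put $\omega=\tilde m+\tilde\delta$, so that

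$$d\omega=d\tilde l-\mu\tilde u\,dt. \tag{B.1}$$

For $t\ge0$, define $(u',l',\omega)$ by (B.1) together with

$$\tilde u=\omega-g,\qquad g=F_0*\omega-c_*e^{-t},\qquad u'\ge0,\qquad \int u'\,dl'=0. \tag{B.2}$$

The constant $c_*$ is chosen so that the first identity holds at time $0$. The same Picard iteration gives a unique adapted solution.

Where $\omega>g$ we have $u'>0$, so $d\omega\le-\mu(\omega-g)\,dt$. Where $\omega<g$ we have $u>0$, and the reverse inequality holds. Consequently, for $0\le s\le t$,

$$\Big(|\omega(t)|-\sup_{[s,t]}|g|\Big)^+\le e^{-\mu(t-s)}\Big(|\omega(s)|-\sup_{[s,t]}|g|\Big)^+. \tag{B.3}$$

Let

$$b(t)=\sup_{r\ge t}\Big(|c_*|e^{-r}+\int_{x>r}|\omega(r-x)|\,|F_0|(dx)\Big).$$

At negative times, the suprema of $|\omega|$ and $|\tilde u|$ over unit intervals have bounded means, by stationarity. Since $|F_0|$ has a finite second moment, $b$ is almost surely bounded and integrable on $[0,\infty)$.

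By (B.3) and $\vartheta<1$, the function $\Omega(t)=\sup_{r\ge t}|\omega(r)|$ is finite. Choose $t_1$ with $\vartheta+e^{-\mu t_1}<1$. Then

$$\Omega(t+t_1)\le e^{-\mu t_1}\Omega(t)+\int\Omega((t-x)^+)\,|F_0|(dx)+b(t).$$

Integrating over $[0,T]$ and letting $T\to\infty$ gives $\int_0^\infty\Omega<\infty$.

Call a process *summable* if its absolute suprema over the intervals $[i,i+1]$ have bounded means for $i<0$ and an almost surely finite sum over $i\ge0$. Convolution with a finite signed measure on $[0,\infty)$ with finite first moment preserves this property. We have shown that $\omega$ is summable, and by (B.2) so is $\tilde u$.

**Step 3: The coupling changes only the arrival noise.** Define $y'$ and $\delta'$ from $l'$ by (3.1), and continue $m'$ by $dm'=(\nu\delta'-\mu u')\,dt$. Put $q'=m'-u'$ and $G'=q'+y'-F*y'$. Then (3.1) holds for the primed processes, and $\omega=\tilde m+\tilde\delta$ at all times. The difference $\gamma=G'-G$ is continuous and vanishes for $t\le0$.

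By (B.1), the process $z=\bar F*d\tilde l=\omega-F*\omega+\mu\bar F*\tilde u$ is summable. We also have

$$\tilde q=e_\nu*(\nu\omega-\mu\tilde u)-\tilde u,\qquad \tilde y-F*\tilde y=z-\bar F*z.$$

Substituting (B.2), we find for $t\ge0$ that

$$\gamma=e_\nu*(\nu\omega-\mu\tilde u)-f_1*\omega-c_*e^{-t}+\bar F*(\mu\tilde u-z).$$

The distributional derivatives of $e_\nu$, $f_1$ and $\bar F$ are finite measures with finite first moments. Hence $\gamma$ is absolutely continuous, and $\gamma,\dot\gamma\in L^2(0,\infty)$ almost surely.

The adapted process $\psi=\sum_{i\ge0}F^{*i}*\dot\gamma$ solves $\bar F*\psi=\gamma$. Its Laplace transform is $s\hat\gamma(s)/(1-\hat F(s))$. On the half-plane $\operatorname{Re}s\ge0$, the function $(1-\hat F(s))/s$ is continuous and has no zeros, and $|\hat F(s)|\le\vartheta+C/|s|$. Therefore

$$\Big|\frac{s}{1-\hat F(s)}\Big|\le C(1+|s|).$$

The Paley–Wiener theorem now gives $\psi\in L^2(0,\infty)$ almost surely.

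Put $\alpha'(t)=\alpha(t)+\int_0^{t^+}\psi$. Then $G'=\bar F*d\alpha'+\Gamma$, so $l'=\Psi(\mathcal P',\alpha')$. Apply Girsanov's theorem, stopping when $\int\psi^2$ reaches a given level, and let that level increase. This shows that, given $(\mathcal P,\mathcal P')$, the law of the future of $\alpha'$ is absolutely continuous with respect to Wiener measure.

**Step 4: Ergodic averages.** Let $\phi$ be a bounded Lipschitz functional of $\Gamma$ and the increments of $(\alpha,l)$ on a bounded window. By Birkhoff's theorem, the forward and backward time averages of its shifts have the same almost sure limit. For the first solution, the forward average is thus a function $\bar\phi(\mathcal P)$ of the past, with mean $\mathbb E\phi$.

For the second solution, the forward average equals some $\bar\phi'(\mathcal P')$ for Wiener-almost every driving path. By absolute continuity, this also holds for the driving path $\alpha'$.

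The increments of $\alpha'-\alpha$ over sliding windows tend to zero because $\psi\in L^2$. Those of $\tilde l$ tend to zero by (B.1) and summability. Hence $\bar\phi(\mathcal P)=\bar\phi'(\mathcal P')$ almost surely. Taking expectations shows that the two solutions have the same law. ∎
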